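\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Disconnected Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group. Lusztig's connectedness conjecture predicts that any two elements of a left cell are joined, inside the cell, by successive left multiplications by simple reflections. We show that this is false for general Coxeter groups, already with equal parameters and in a crystallographic group of rank five. The counterexamples come from attaching a long tail to an affine Dynkin diagram, and they include the groups $E_N$ for $N\geq 65$. We also show that in the affine types $D$ and $E$ the signs of Shi's coordinates do not determine the two-sided cell. It follows that the cells of an irreducible affine Weyl group are unions of signed regions only in type $A$.
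\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL} partitioned every Coxeter group into left, right and two-sided cells. Their definition is recursive and says little about the shape of these sets. Yet when the elements of the group are drawn as chambers, the cells that have been computed appear as connected regions.

Lusztig conjectured that left cells are always connected in this sense (see \cite{Asai} and \cite[Conjecture 7.2]{GH}). The question makes sense for every Coxeter group, and it has mostly been studied for the finite and the affine ones. It has a positive answer for symmetric groups \cite{KL}, for the finite groups of exceptional type \cite[Section 7]{GH}, for the affine Weyl groups of the plane \cite{Lus85}, and in type $\widetilde A_n$ by the work of J.Y. Shi \cite{Shi86}. N. Xi proved that a left cell of an affine Weyl group has finitely many connected components \cite{Xi}. To our knowledge, no disconnected left cell was known in any Coxeter group.

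We construct such cells. The following statement is a special case of our main result, Theorem \ref{main}.

\begin{theorem}\label{intro main}
The Coxeter group with diagram
\begin{center}
\begin{tikzpicture}[scale=1.3]
\draw (0,0)--(4,0);
\foreach \i/\l in {0/s_1,1/s_2,2/s_3,3/s_4,4/t}
{\fill (\i,0) circle (1.6pt); \node[below=2pt] at (\i,0) {$\l$};}
\node[above] at (0.5,0) {$4$};
\node[above] at (3.5,0) {$6$};
\end{tikzpicture}
\end{center}
has a left cell which is not left-connected. The same holds for a simply-laced Coxeter group of rank $13$, and for the group $E_N$ whenever $N\geq 65$.
\end{theorem}

Our groups contain affine Weyl groups as parabolic subgroups, but they are not affine. We do not settle the conjecture for the affine Weyl groups themselves.

\subsection{Notations and setup}
Let $(W,S)$ be a Coxeter system with $S$ finite. All cells are taken with equal parameters. The definitions are recalled in Section \ref{background}.

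Two elements $y,y'\in W$ are \emph{adjacent} if $y'=sy$ for some $s\in S$. A subset of $W$ is \emph{left-connected} if it is connected for this relation, and its \emph{components} are its maximal left-connected subsets. We say that $y$ and $y'$ \emph{touch} if $y'y^{-1}$ lies in a finite standard parabolic subgroup.

Let $\mathcal C$ be the fundamental chamber, and represent $y$ by $y^{-1}\mathcal C$. Adjacent elements then correspond to chambers with a common facet. Two elements touch when the closures of their chambers meet in the interior of the Tits cone.

\subsection{Connection with the signed regions}
Let $W_a$ be an irreducible affine Weyl group. The alcove of $w\in W_a$ is determined by its Shi coordinates $k(w,\alpha)$, one integer for each positive root. A \emph{signed region} is a maximal set of elements on which every coordinate has a constant sign $-$, $0$ or $+$ (see \cite{Shi87}). In type $\widetilde A_n$ the cells are unions of signed regions \cite{Shi86}.

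N. Chapelier-Laget \cite{CL} identified $W_a$ with the integral points of the Shi variety, in which the signed regions are cut out by generalized orthants. He asked what this picture can say about cells in the other types. Shi's description is known to fail when the diagram has a label greater than $3$ (see \cite[Section 2]{Fi}). This leaves the types $\widetilde D$ and $\widetilde E$, which we treat in Section \ref{signed}.

\begin{theorem}\label{intro signs}
In each of the types $\widetilde D_n$ $(n\geq4)$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$, some signed region meets two different two-sided cells.
\end{theorem}

\subsection{Study of the disconnected cell}
We start from the left cell $\Gamma$ of the longest element of a finite maximal parabolic subgroup. This cell is left-connected. It consists of two pieces, glued along a wall. A suitable sequence of star operations carries $\Gamma$ to another left cell, but it moves the two pieces by different elements of $W$. To stay together the pieces would now have to be glued along another wall. One of them never reaches that wall, because of an infinite parabolic subgroup.

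That star operations need not preserve adjacency is familiar from the comparison of orders on Young tableaux, see A. Melnikov \cite{Me}. In a symmetric group the lost edges can always be bypassed. The closest earlier negative result that we know is an example of Shi in $\widetilde A_{10}$, reported in \cite[Section 2]{BeGu}. It shows that the $a$-value of an element can exceed the $a$-values of all its factors lying in finite standard parabolic subgroups. The left cells of that group are nevertheless connected.

\medskip
\noindent\textbf{The plan of this work.} Section \ref{background} collects the standard facts that we use.

$\bullet$ We must first show that the second piece of $\Gamma$ is not empty. In our groups no finite parabolic subgroup contains the two elements involved. We prove their equivalence in Section \ref{equivalence} by an exact computation in the Hecke algebra.

$\bullet$ In Section \ref{structure} we describe the two pieces, follow them through the star operations, and prove that their images do not touch.

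$\bullet$ Section \ref{signed} contains the proof of Theorem \ref{intro signs}. It is independent of Sections \ref{equivalence} and \ref{structure}.

\subsection{Some consequences}
\leavevmode

\textbf{-} The two components of our cell do not even touch. Hence the union of the closed chambers of a left cell can be disconnected in the interior of the Tits cone. In particular, left equivalence is not generated in general by equivalences $y\sim_L gy$ with $g$ in a finite standard parabolic subgroup.

\textbf{-} A star operation can turn a left-connected left cell into a disconnected one. In the simply-laced examples these operations are isomorphisms of $W$-graphs \cite[Theorem 4.2]{KL}. So connectedness cannot be read from the $W$-graph of a cell.

\textbf{-} The failure passes from a standard parabolic subgroup to the whole group. The number of components of a left cell is unbounded among irreducible simply-laced Coxeter groups (Corollary \ref{many}).

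\section{Coxeter groups and cells}\label{background}

\subsection{Roots and chambers}
We refer to \cite{Hum} for this subsection. We write $\ell$ for the length function, and $L(w)$ and $R(w)$ for the left and right descent sets of $w$. We call $w$ a \emph{suffix} of $xw$ if $\ell(xw)=\ell(x)+\ell(w)$.

For $P\subset S$ let $W_P$ be the subgroup generated by $P$, and put $W^P=\{x\in W\mid R(x)\cap P=\emptyset\}$. Every element of $W$ is uniquely a product $xu$ with $x\in W^P$ and $u\in W_P$, and then $\ell(xu)=\ell(x)+\ell(u)$. The set $W^P$ is stable under taking suffixes. If $W_P$ is finite, $w_P$ denotes its longest element. It is a suffix of $w$ exactly when $P\subset R(w)$.

Let $V$ be the geometric representation, with invariant form $(-,-)$, simple roots $\alpha_s$ and root system $\Phi=\Phi^+\sqcup\Phi^-$. Let $\Phi_P$ be the root system of $W_P$. It is finite if and only if $W_P$ is finite. We have $s\in R(w)$ if and only if $w\alpha_s\in\Phi^-$, and $W_P$ permutes $\Phi^+\setminus\Phi_P$.

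We define $\lambda_P\in V^*$ by $\langle\lambda_P,\alpha_s\rangle=0$ for $s\in P$ and $\langle\lambda_P,\alpha_s\rangle=1$ for $s\notin P$. It is fixed by $W_P$.

\begin{lemma}\label{finite}
Assume that $W_P$ is finite and let $\eta\in W\lambda_P$. Then only finitely many $\beta\in\Phi^+$ satisfy $\langle\eta,\beta\rangle\leq0$.
\end{lemma}

\begin{proof}
Write $\eta=g^{-1}\lambda_P$. Such a root satisfies $g\beta\in\Phi^-$ or $g\beta\in\Phi_P$. The first case occurs for $\ell(g)$ positive roots, and $\Phi_P$ is finite.
\end{proof}

\subsection{Cells}
We follow \cite[Chapters 5--8]{Lus03}. Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v,v^{-1}]$, with standard basis $(T_w)$ and relations $(T_s-v)(T_s+v^{-1})=0$. Put $\mathcal H_{<0}=\bigoplus_w v^{-1}\mathbb Z[v^{-1}]T_w$. The bar involution is the ring automorphism with $\overline v=v^{-1}$ and $\overline{T_s}=T_s^{-1}$. The Kazhdan--Lusztig element $C_w$ is the unique bar-invariant element of $T_w+\mathcal H_{<0}$.

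The preorder $\leq_L$ is generated by the relations $y\leq_Lw$ where $C_y$ has a nonzero coefficient in $hC_w$ for some $h\in\mathcal H$. The associated equivalence relation is $\sim_L$, and its classes are the \emph{left cells}. Right and two-sided cells are defined similarly. If $w$ is a suffix of $y$ then $y\leq_Lw$. If $y\sim_Lw$ then $R(y)=R(w)$.

When $W_P$ is finite we have
\begin{equation}\label{longest}
C_{w_P}=\sum_{u\in W_P}v^{\ell(u)-\ell(w_P)}T_u,
\qquad T_uC_{w_P}=v^{\ell(u)}C_{w_P}\quad(u\in W_P).
\end{equation}

\begin{theorem}[Geck \cite{Ge}]\label{induction}
If $\gamma$ is a left cell of $W_P$, then $W^P\gamma$ is a union of left cells of $W$.
\end{theorem}

\subsection{Star operations}
Let $r,r'\in S$ be such that $rr'$ has finite order $m\geq3$. Let $D(r,r')$ be the set of $w$ such that $R(w)$ contains exactly one of $r$ and $r'$. It is a union of left cells.

Right multiplication by $r$ and $r'$ makes each coset $wW_{\{r,r'\}}$ into a $2m$-gon. Removing its shortest and longest elements leaves its intersection with $D(r,r')$, which consists of two paths with $m-1$ vertices. The \emph{star operation} $w\mapsto w^*$ is the involution of $D(r,r')$ that reverses each of these paths. For instance, if $x\in W^{\{r,r'\}}$, it exchanges $xr$ and $xrr'$ when $m=3$, and it exchanges $xr$ and $xrr'r$ when $m=4$.

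\begin{theorem}\label{star}
If $\Gamma\subset D(r,r')$ is a left cell, then $\{w^*\mid w\in\Gamma\}$ is a left cell.
\end{theorem}

For $m=3$ this is \cite[Corollary 4.3]{KL}. For general $m$ it is due to Lusztig \cite[10.7]{Lus85}, and it is proved without any hypothesis on $W$ in \cite[Section 6]{BoGe}.

\begin{lemma}\label{commute}
Let $Q\subset S$ contain $r$ and $r'$, with $W_Q$ finite. Let $x\in W^Q$ and $c\in W_Q\cap D(r,r')$. Then $xw_Qc\in D(r,r')$ and $(xw_Qc)^*=xw_Qc^*$.
\end{lemma}

\begin{proof}
Left multiplication by $xw_Q$ is an isomorphism from the polygon $cW_{\{r,r'\}}$ to the polygon $xw_QcW_{\{r,r'\}}$. It exchanges shortest and longest elements, since $\ell(xw_Qu)=\ell(xw_Q)-\ell(u)$ for $u\in W_Q$. So it sends paths to paths and commutes with their reversal.
\end{proof}

\section{An equivalence between products of longest elements}\label{equivalence}

Let $I$ and $K'$ be disjoint subsets of $S$ such that $W_I$ and $W_{K'}$ are finite. Assume that exactly one pair $(r,s)\in I\times K'$ does not commute. Put
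$$
I'=I\setminus\{r\},\qquad K=K'\setminus\{s\},\qquad J=I\cup K,
$$
$$
p=\ell(w_I)-\ell(w_{I'}),\qquad q=\ell(w_{K'})-\ell(w_K).
$$
Thus $W_J=W_K\times W_I$ and $w_J=w_Kw_I$. The group generated by $I\cup K'$ may be infinite. This section is devoted to the following theorem.

\begin{theorem}\label{equiv}
If $p\geq q$, then $w_{K'}w_I\sim_Lw_Kw_I$.
\end{theorem}

Put $z=w_{K'}w_I$, $A=W_I\cap W^{I'}$ and $B=W_{K'}\cap W^K$. The set $A$ has a unique longest element $a_0$, of length $p$. The set $B$ has a unique longest element $b_0$, of length $q\geq1$.

\begin{lemma}\label{cosets}
The products $ab$ with $a\in A$ and $b\in B\setminus\{e\}$ are pairwise distinct, have length $\ell(a)+\ell(b)$, and belong to $W^J$.
\end{lemma}

\begin{proof}
The first two assertions hold because $I$ and $K'$ are disjoint. We check that $ab\alpha_t\in\Phi^+$ for all $t\in J$.

If $t\in I'$, then $b\alpha_t=\alpha_t$, and $a\alpha_t\in\Phi^+$. If $t\in K$, then $b\alpha_t$ is a positive root of $\Phi_{K'}$. It lies outside $\Phi_I$, so $a$ keeps it positive.

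There remains $t=r$. The root $b\alpha_r$ is positive, and $b\alpha_r-\alpha_r$ lies in the span of $\Phi_{K'}$. It suffices to show that this difference is nonzero, for then $b\alpha_r\notin\Phi_I$. Since $b\neq e$ we have $R(b)=\{s\}$. Hence $b\alpha_s$ is a negative root of $\Phi_{K'}$, and $(\alpha_r,b\alpha_s)\geq0$. But $(b\alpha_r,b\alpha_s)=(\alpha_r,\alpha_s)<0$. Therefore $b\alpha_r\neq\alpha_r$.
\end{proof}

\begin{lemma}\label{bar}
\leavevmode
\begin{itemize}
\item[1)] We have $C_z=C_{w_{K'}}C_{w_I}=\sum_{b\in B}v^{\ell(b)-q}\,T_bC_{w_J}$.
\item[2)] The element $\Xi=\sum_{a\in A}v^{\ell(a)-p}\,T_aC_z$ is bar-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
1) Lengths add in $W_{K'}W_I$. So by \eqref{longest} the bar-invariant element $C_{w_{K'}}C_{w_I}$ lies in $T_z+\mathcal H_{<0}$, and it equals $C_z$. Formula \eqref{longest} also gives $C_{w_{K'}}=\sum_{b\in B}v^{\ell(b)-q}T_bC_{w_K}$ and $C_{w_K}C_{w_I}=C_{w_J}$.

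2) By \eqref{longest} we have $C_{w_{I'}}C_{w_I}=\pi C_{w_I}$, where $\pi=\sum_{u\in W_{I'}}v^{2\ell(u)-\ell(w_{I'})}$ is nonzero and bar-invariant. As $I'$ commutes with $K'$, point 1) gives $C_{w_{I'}}C_z=\pi C_z$. Consequently
$$
C_{w_I}C_z=\sum_{a\in A}v^{\ell(a)-p}\,T_aC_{w_{I'}}C_z=\pi\,\Xi .
$$
The left side is bar-invariant and $\mathcal H$ is torsion-free, so $\Xi$ is bar-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The element $w_J$ is a suffix of $z=b_0w_J$, so $z\leq_Lw_J$. For the converse we expand $\Xi$ by Lemma \ref{bar}, and apply \eqref{longest} to the terms with $b=e$. We obtain
$$
\Xi=f\,C_{w_J}+\sum_{a\in A}\ \sum_{b\in B\setminus\{e\}}v^{\ell(a)+\ell(b)-p-q}\,T_{ab}C_{w_J},
\qquad f=\sum_{a\in A}v^{2\ell(a)-p-q}.
$$
By Lemma \ref{cosets}, each $T_{ab}C_{w_J}$ in the double sum lies in $T_{abw_J}+\mathcal H_{<0}$. The exponent of $v$ in front of it is negative, except for $(a,b)=(a_0,b_0)$, where it is zero. So the double sum lies in $T_{a_0z}+\mathcal H_{<0}$.

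Let $g$ be the bar-invariant Laurent polynomial such that $f-g\in v^{-1}\mathbb Z[v^{-1}]$. Since $f$ has degree $p-q\geq0$, we have $g\neq0$. The element $\Xi-gC_{w_J}$ is bar-invariant and lies in $T_{a_0z}+\mathcal H_{<0}$. Hence
$$
\Xi=C_{a_0z}+g\,C_{w_J}.
$$
As $\Xi\in\mathcal HC_z$ and $a_0z\neq w_J$, we conclude that $w_J\leq_Lz$.
\end{proof}

\begin{remark}
The computation is modelled on a standard use of the decomposition theorem. One resolves an isolated singularity of dimension $p+q$ with an exceptional fibre of dimension $p$. A summand supported at the singular point then appears when $p\geq q$.
\end{remark}

\section{Structure of the disconnected cell}\label{structure}

\subsection{Coxeter systems with a long tail}

\begin{definition}\label{tail}
We say that $(W,S)$ has a \emph{long tail} if $S=K\sqcup Q$, with $Q=\{s_1,\dots,s_n\}$ and $n\geq3$, and if the following conditions hold.
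\begin{itemize}
\item[i)] The diagram of $Q$ is the path $s_1,\dots,s_n$. It is of type $A_n$, or of type $B_n$ with the label $4$ between $s_1$ and $s_2$.
\item[ii)] The generators $s_1,\dots,s_{n-1}$ commute with $K$.
\item[iii)] The set $K'=K\cup\{s_n\}$ generates a finite group, and the \emph{head} $K''=K\cup\{s_{n-1},s_n\}$ generates an infinite group.
\item[iv)] We have $p\geq q$, where $q=\ell(w_{K'})-\ell(w_K)$, and where $p=n-1$ in type $A_n$ and $p=2n-3$ in type $B_n$.
\end{itemize}
\end{definition}

We assume until the end of the proof of Theorem \ref{main} that $(W,S)$ has a long tail. We write $\alpha_i=\alpha_{s_i}$, $I=\{s_1,\dots,s_{n-1}\}$ and $J=I\cup K$. We are in the situation of Section \ref{equivalence}, with $(r,s)=(s_{n-1},s_n)$ and with the same $p$ and $q$.

The infinite head is used only through the next lemma.

\begin{lemma}\label{obstruction}
Let $W_P$ be finite. There is no $\eta\in W\lambda_P$ such that
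$$
\langle\eta,\alpha_{n-1}\rangle\geq0,\qquad
\langle\eta,\alpha_n\rangle\geq0,\qquad
\langle\eta,s_{n-1}s_n\alpha_t\rangle\leq0\quad\text{for all }t\in K .
$$
\end{lemma}

\begin{proof}
The involution $\sigma=s_{n-1}s_ns_{n-1}$ sends $\alpha_{n-1}$ to $-\alpha_n$ and $\alpha_n$ to $-\alpha_{n-1}$. For $t\in K$ it sends $\alpha_t$ to $s_{n-1}s_n\alpha_t$. If $\eta$ satisfied the inequalities, $\sigma\eta$ would be nonpositive on all the simple roots of $K''$, hence on the infinite set $\Phi_{K''}\cap\Phi^+$. This contradicts Lemma \ref{finite}.
\end{proof}

\subsection{Decomposition of the cell of $w_J$}
Let $\Gamma$ be the left cell of $w_J$. Put $u_0=w_I$ and $u_1=s_nw_I$, and define
$$
X_i=\{x\in W^Q\mid xu_i\in\Gamma\}\qquad(i=0,1).
$$

\begin{proposition}\label{pieces}
\leavevmode
\begin{itemize}
\item[1)] We have $\Gamma=X_0u_0\sqcup X_1u_1$.
\item[2)] The set $X_0$ contains $x_0=w_K$, and $X_1$ contains $x_1=w_{K'}s_n$.
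\item[3)] The element $x_i$ is a suffix of every element of $X_i$. The sets $X_0$, $X_1$ and $\Gamma$ are left-connected.
\end{itemize}
\end{proposition}

\begin{proof}
1) Let $w\in\Gamma$. Then $R(w)=J\supset I$, so $w=xdw_I$ with $x\in W^Q$ and $d\in W_Q\cap W^I$. Since $K\subset R(w)$ and $w_I$ fixes $\alpha_t$ for $t\in K$, we have
\begin{equation}\label{negative}
xd\alpha_t\in\Phi^-\qquad\text{for all }t\in K .
\end{equation}
The elements of $W_Q\cap W^I$ are the suffixes of $s_1s_2\cdots s_n$ in type $A_n$, and the suffixes of $s_n\cdots s_2s_1s_2\cdots s_n$ in type $B_n$. Each has a unique reduced expression.

Suppose that $\ell(d)\geq2$. Then $d=d's_{n-1}s_n$, where $R(d')\subset\{s_{n-2}\}$. So $d'\alpha_{n-1}$ and $d'\alpha_n$ are positive roots of $\Phi_Q$, and $x$ keeps them positive. Together with \eqref{negative}, this shows that $\eta=(xd')^{-1}\lambda_\emptyset$ satisfies the inequalities of Lemma \ref{obstruction}, which is impossible. Hence $d=e$ or $d=s_n$.

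2) Both $x_0$ and $x_1$ lie in $W_{K'}$, and neither has $s_n$ as a right descent. So they lie in $W^Q$. We have $x_0u_0=w_J\in\Gamma$, and $x_1u_1=w_{K'}w_I\in\Gamma$ by Theorem \ref{equiv}.

3) If $x\in X_0$, then $K\subset R(x)$ by \eqref{negative}, so $x_0$ is a suffix of $x$. If $x\in X_1$, then $K\subset R(xs_n)$ by \eqref{negative}, and $s_n\in R(xs_n)$ because $x\in W^Q$. So $w_{K'}$ is a suffix of $xs_n$, and $x_1$ is a suffix of $x$.

Now let $x\in X_i$. Deleting letters on the left, we get a path of adjacent elements from $x$ to $x_i$. Each $x'$ on this path is a suffix of $x$ and has $x_i$ as a suffix. Hence $x'\in W^Q$ and
$$
xu_i\leq_Lx'u_i\leq_Lx_iu_i .
$$
The two outer terms lie in $\Gamma$, so $x'\in X_i$. The same argument joins any element of $\Gamma$ to its suffix $w_J$ inside $\Gamma$.
\end{proof}

\subsection{Action of the star operations}
Let $*_j$ be the star operation attached to $\{s_j,s_{j+1}\}$. We denote by $w\mapsto w^\natural$ the result of applying, in the order written,
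$$
\begin{array}{ll}
*_{n-1},\dots,*_2,*_1 & \text{in type }A_n,\\[2pt]
*_{n-1},\dots,*_2,*_1,*_2,\dots,*_{n-1} & \text{in type }B_n .
\end{array}
$$

\begin{proposition}\label{transport}
For all $x\in W^Q$, these operations are successively defined on $xu_0$ and on $xu_1$, and
$$
(xu_0)^\natural=x\,s_nw_Q,\qquad (xu_1)^\natural=x\,s_{n-1}s_nw_Q .
$$
\end{proposition}

\begin{proof}
Write $u_i=w_Qc_i$. By Lemma \ref{commute} it is enough to follow the pair $(c_0,c_1)$. Each element met below has a unique reduced expression, so each operation is read from its last letters.

In type $A_n$ we have $w_Qs_j=s_{n+1-j}w_Q$, and
$$
(c_0,c_1)=(s_1s_2\cdots s_n,\ s_2\cdots s_n).
$$
Each of $*_{n-1},\dots,*_2$ deletes the last letter of both words, and we reach $(s_1s_2,\,s_2)$. Then $*_1$ gives $(s_1,\,s_2s_1)$. Finally $w_Qs_1=s_nw_Q$ and $w_Qs_2s_1=s_{n-1}s_nw_Q$.

In type $B_n$ the element $w_Q$ is central in $W_Q$, and
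$$
(c_0,c_1)=(s_n\cdots s_2s_1s_2\cdots s_n,\ s_{n-1}\cdots s_2s_1s_2\cdots s_n).
$$
Each of $*_{n-1},\dots,*_2$ deletes the last letter of both words, which then end with $s_2s_1s_2$. The operation $*_1$ replaces this ending by $s_2$, giving $(s_n\cdots s_2,\ s_{n-1}\cdots s_2)$. Each of $*_2,\dots,*_{n-2}$ again deletes the last letters, and we reach $(s_ns_{n-1},\,s_{n-1})$. Then $*_{n-1}$ gives $(s_n,\,s_{n-1}s_n)$.
\end{proof}

Notice that $u_1=s_nu_0$, whereas $u_1^\natural=s_{n-1}u_0^\natural$. This is the change of wall mentioned in the introduction.

\subsection{The two components}

\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system with a long tail. Put
$$
\Gamma_0=X_0\,s_nw_Q,\qquad \Gamma_1=X_1\,s_{n-1}s_nw_Q .
$$
\begin{itemize}
\item[1)] The set $\Gamma^\natural=\Gamma_0\sqcup\Gamma_1$ is a left cell of $W$.
\item[2)] The sets $\Gamma_0$ and $\Gamma_1$ are nonempty and left-connected. Their shortest elements are $w_Ks_nw_Q$ and $w_{K'}s_ns_{n-1}s_nw_Q$ respectively.
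\item[3)] No element of $\Gamma_0$ touches an element of $\Gamma_1$.
\end{itemize}
In particular the left cell $\Gamma^\natural$ has exactly two components.
\end{theorem}

\begin{proof}
1) By Propositions \ref{pieces} and \ref{transport}, the set $\Gamma_0\sqcup\Gamma_1$ is the image of $\Gamma$ under a sequence of star operations. It is a left cell by Theorem \ref{star}.

2) Right multiplication by a fixed element preserves adjacency. So this follows from points 2) and 3) of Proposition \ref{pieces}.

3) Suppose that $x'\,s_{n-1}s_nw_Q=g\,x\,s_nw_Q$, where $x\in X_0$, $x'\in X_1$, and $g$ lies in a finite subgroup $W_P$. Then $x's_{n-1}=gx$. Put $\eta=x'^{-1}\lambda_P$. Since $g$ fixes $\lambda_P$, we have $s_{n-1}\eta=x^{-1}\lambda_P$. As $x$ and $x'$ lie in $W^Q$, we get
$$
\langle\eta,\alpha_n\rangle\geq0,\qquad
\langle\eta,\alpha_{n-1}\rangle\geq0,\qquad
\langle s_{n-1}\eta,\alpha_{n-1}\rangle\geq0 .
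$$
The last two inequalities give $\langle\eta,\alpha_{n-1}\rangle=0$, that is $s_{n-1}\eta=\eta$. Let $t\in K$. By \eqref{negative} applied to $x'u_1$, the root $x's_n\alpha_t$ is negative. Hence
$$
\langle\eta,s_{n-1}s_n\alpha_t\rangle=\langle\eta,s_n\alpha_t\rangle=\langle\lambda_P,x's_n\alpha_t\rangle\leq0 .
$$
This contradicts Lemma \ref{obstruction}.

Adjacent elements touch, so the last assertion follows.
\end{proof}

\begin{example}\label{rank five}
Take the group of rank five in Theorem \ref{intro main}, with $Q=\{s_1,s_2,s_3,s_4\}$ of type $B_4$ and $K=\{t\}$. Then $K'$ is of type $G_2$, the head is of type $\widetilde G_2$, and $p=q=5$. The elements
$$
t\cdot s_4w_Q\qquad\text{and}\qquad ts_4ts_4t\cdot s_3s_4w_Q,
$$
of lengths $16$ and $19$, lie in different components of one left cell.
\end{example}

\begin{example}\label{affine heads}
Take as head an irreducible affine diagram not of type $\widetilde A$ or $\widetilde C$. Its affine node is joined to a single other node, by a simple bond. Call the affine node $s_{n-1}$ and its neighbour $s_n$. Attaching a tail $s_{n-2},\dots,s_1$ at $s_{n-1}$ gives conditions i), ii) and iii) of Definition \ref{tail}. Condition iv) holds as soon as the rank $|K|+n$ reaches the value in Table \ref{ranks}.

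With a tail of type $A$, the head $\widetilde D_4$ gives a simply-laced group of rank $13$, and the head $\widetilde E_8$ gives the groups $E_N$ with $N\geq65$. Together with Example \ref{rank five}, this proves Theorem \ref{intro main}.
\end{example}

\begin{table}[h!]
\caption{Smallest rank at which the tail is long, for an affine head.}\label{ranks}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Head & $K$ & $q$ & Tail of type $A$ & Tail of type $B$\\
\hline
$\widetilde G_2$ & $A_1$ & $5$ & $7$ & $5$\\
\hline
$\widetilde B_k$, $k\geq3$ & $A_1\times B_{k-2}$ & $4k-5$ & $5k-5$ & $3k-2$\\
\hline
$\widetilde D_k$, $k\geq4$ & $A_1\times D_{k-2}$ & $4k-7$ & $5k-7$ & $3k-3$\\
\hline
$\widetilde F_4$ & $C_3$ & $15$ & $19$ & $12$\\
\hline
$\widetilde E_6$ & $A_5$ & $21$ & $27$ & $17$\\
\hline
$\widetilde E_7$ & $D_6$ & $33$ & $40$ & $24$\\
\hline
$\widetilde E_8$ & $E_7$ & $57$ & $65$ & $37$\\
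\hline
\end{tabular}
\end{center}
\end{table}

\begin{corollary}\label{many}
\leavevmode
\begin{itemize}
\item[1)] Let $W$ be any Coxeter group. If a standard parabolic subgroup of $W$ has a left cell with $k$ components, then $W$ has a left cell with at least $k$ components.
\item[2)] For every $k\geq 1$, some irreducible simply-laced Coxeter group of rank $13k+1$ has a left cell with at least $2^k$ components.
\end{itemize}
\end{corollary}

\begin{proof}
1) Let $\gamma$ be a left cell of $W_P$. It is contained in a left cell $\Gamma'$ of $W$, and $\Gamma'\subset W^P\gamma$ by Theorem \ref{induction}. So the projection $xu\mapsto u$, for $x\in W^P$ and $u\in W_P$, maps $\Gamma'$ onto $\gamma$. By Deodhar's lemma, for $s\in S$ and $x\in W^P$ either $sx\in W^P$ or $sx=xs'$ with $s'\in P$. Hence the projection sends adjacent elements to equal or adjacent elements, and $\Gamma'$ has at least as many components as $\gamma$.

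2) The left cells of a direct product are the products of left cells. So the product of $k$ copies of the group of rank $13$ has a left cell with $2^k$ components. Add one generator, joined by a simple bond to one node of each copy, and apply 1).
\end{proof}

\section{Signed regions in affine Weyl groups}\label{signed}

In this section $\Phi$ is a finite root system of type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$. Let $W$ be its Weyl group, $w_0$ the longest element of $W$, and $\theta$ the highest root. We use the conventions of \cite{CL}. The affine Weyl group $W_a$ is generated by $W$ and the reflection $s_0$ in $H_{\theta,1}$, where $H_{\beta,k}=\{\xi\mid(\xi,\beta^\vee)=k\}$. Let $A_e$ be the fundamental alcove. For $\beta\in\Phi^+$, the integer $k(w,\beta)$ is defined by
$$
k(w,\beta)<(\xi,\beta^\vee)<k(w,\beta)+1\qquad\text{for all }\xi\in wA_e .
$$

We need the following properties of Lusztig's $a$-function, which hold in $W$ and in $W_a$ (see \cite[Chapters 13--15]{Lus03}). It is constant on two-sided cells, and $a(w)=a(w^{-1})$. If $y\leq_Lw$ then $a(y)\geq a(w)$, with equality only if $y\sim_Lw$. Finally $a(w_P)=\ell(w_P)$ when $W_P$ is finite. In particular $a(w)\geq\ell(w_P)$ if $P\subset R(w)$ or $P\subset L(w)$.

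Let $K$ be the set of simple reflections of $W$ that fix $\theta$. They commute with $s_0$. The map $x\mapsto x\theta$ is a bijection from $W^K$ onto $\Phi$. Let $\alpha$ be the simple root at the branch node of the diagram of $\Phi$.

\begin{lemma}\label{three}
Let $x\in W^K$ be such that $x\theta=\alpha$. Then $w_0x\sim_Lw_K$.
\end{lemma}

\begin{proof}
We normalize the cell representations of $W$ so that the cell $\{e\}$ affords the trivial one. The set $W^K$ is a union of left cells. Together they afford $\operatorname{Ind}_{W_K}^W\mathbf 1$, which is the permutation representation on $\Phi$. Its irreducible constituents and their $a$-invariants are as follows, by Pieri's rule in type $D_n$ and the character tables in type $E_n$ (see \cite{GP}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|}
\hline
Type & Constituents & $a$-invariants\\
\hline
$D_n$ & $[n;\emptyset],\ [n-1;1],\ [(n-1,1);\emptyset],$ & $0,1,2,$\\
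 & $[n-2;2],\ [(n-2,2);\emptyset],\ [(n-2,1);1]$ & $2,3,3$\\
\hline
$E_6$ & $\phi_{1,0},\ \phi_{6,1},\ \phi_{20,2},\ \phi_{30,3},\ \phi_{15,4}$ & $0,1,2,3,3$\\
\hline
$E_7$ & $\phi_{1,0},\ \phi_{7,1},\ \phi_{27,2},\ \phi_{56,3},\ \phi_{35,4}$ & $0,1,2,3,3$\\
\hline
$E_8$ & $\phi_{1,0},\ \phi_{8,1},\ \phi_{35,2},\ \phi_{112,3},\ \phi_{84,4}$ & $0,1,2,3,3$\\
\hline
\end{tabular}
\end{center}
(In type $D_4$ the representation $[2;2]$ has two constituents, both with $a$-invariant $2$.) The value of $a$ on a left cell is the $a$-invariant of any constituent of its representation \cite[Chapter 20]{Lus03}. Hence $a\leq3$ on $W^K$.

If $\beta$ is one of the three neighbours of $\alpha$ in the diagram, then $(x^{-1}\beta,\theta)=(\beta,\alpha)<0$, so $x^{-1}\beta\in\Phi^-$. Thus $L(x)$ contains three commuting reflections, and $a(x)\geq3$. Now $x$ is a suffix of the longest element $w_0w_K$ of $W^K$. So $w_0w_K\leq_Lx$ and $a(w_0w_K)\leq a(x)$, which gives $x\sim_Lw_0w_K$. Multiplication by $w_0$ permutes the left cells of $W$ \cite[Section 3]{KL}, and the lemma follows.
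\end{proof}

\begin{proof}[Proof of Theorem \ref{intro signs}]
Put $u=w_0x$, with $x$ as in Lemma \ref{three}. Then $u\sim_Lw_K$ in $W$, hence in $W_a$. So $a(u)=\ell(w_K)$ and $R(u)=K$. As $s_0$ commutes with $K$, we have $K\cup\{s_0\}\subset R(us_0)$, and $a(us_0)\geq\ell(w_K)+1$. Therefore $u$ and $us_0$ lie in different two-sided cells.

The diagram automorphism $-w_0$ fixes the branch node, so $u\theta=w_0\alpha=-\alpha$. It follows that $k(u,\alpha)=-1$. The only hyperplane separating $uA_e$ from $us_0A_e$ is $uH_{\theta,1}=H_{\alpha,-1}$. Hence $k(us_0,\alpha)=-2$, and all the other coordinates of $u$ and $us_0$ agree. So $u$ and $us_0$ lie in the same signed region.
\end{proof}

\begin{example}
In type $\widetilde D_4$, let $s_2$ be the branch node. Then $K=\{s_1,s_3,s_4\}$, $x=s_1s_3s_4s_2$ and $u=(s_2s_1s_3s_4)^2$. The elements $u$ and $us_0$ have the same signs, while $a(u)=3$ and $a(us_0)\geq4$. For this group, all the left cells are described in \cite{Shi94}.
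\end{example}

\end{document}
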